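\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[top=1.5in, bottom=1.5in, right=1.3in, left=1.3in]{geometry}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}

\newcommand{\la}{\lambda}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\Hd}{\mathcal{H}_d}
\DeclareMathOperator{\supp}{supp}

\title[Stability, hyperbolicity and continuity of Julia sets]{Stability, hyperbolicity and continuity of Julia sets for endomorphisms of $\Pj^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a stable skew product of $\Pj^k$ has a hyperbolic base. Stability therefore implies hyperbolicity, and a true holomorphic motion of the Julia sets, at all homogeneous maps and all polynomial product maps. We also find open subsets of the bifurcation locus on which the Julia set varies continuously and the number of attracting cycles is constant.
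\end{abstract}

\maketitle

{\small\noindent\emph{Key Words}: holomorphic dynamics, dynamical stability, hyperbolicity, holomorphic motions.}

\section{Introduction and results}

For rational maps of the Riemann sphere, Ma\~n\'e-Sad-Sullivan \cite{MSS} and Lyubich \cite{Ly} proved that the following properties of a family are equivalent: the repelling cycles persist, the Julia set moves holomorphically, the Julia set moves continuously, the number of attracting cycles is locally constant. Fatou's conjecture predicts that hyperbolicity can be added to this list for the family of all maps of a given degree. We study here hyperbolicity, continuity and attracting cycles in higher dimension.

Let $\Hd(\Pj^k)$ be the space of endomorphisms of $\Pj^k$ of degree $d\ge2$. For $f\in\Hd(\Pj^k)$, we write $\mu_f$ for the measure of maximal entropy, $J_f$ for its support (the \emph{Julia set}) and $L(f)$ for the sum of its Lyapunov exponents. The repelling cycles lying in $J_f$ are called \emph{repelling $J$-cycles}. They are dense in $J_f$ \cite{BrD}.

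\begin{defn}
A holomorphic family $(f_\la)_{\la\in M}$ is \emph{stable at} $\la_0$ if all its repelling $J$-cycles move holomorphically over a common neighbourhood of $\la_0$. A map $f$ is \emph{stable} if the family $\Hd(\Pj^k)$ is stable at $f$. The other maps form the \emph{bifurcation locus}.
\end{defn}

\begin{defn}
A map $f$ is \emph{hyperbolic} if there are $c>0$ and $\kappa>1$ such that $\|Df^n_z(v)\|\ge c\kappa^n\|v\|$ for all $z\in J_f$, $v\in T_z\Pj^k$ and $n\ge0$.
\end{defn}

Berteloot and Bianchi \cite{BB} showed that a stable family carries a \emph{measurable} holomorphic motion of its Julia sets. By the work of Berteloot-Bianchi-Dupont \cite{BBD}, completed for arbitrary families by Berteloot-Buff \cite{BBu} and Bianchi-Ji-Xie \cite[Theorem 1.2]{BJX}, stability is locally equivalent to the existence of such a motion, and to the pluriharmonicity of $L$.

Near a hyperbolic map the motion is continuous and defined on the whole Julia set. One would thus like to know whether stable maps are hyperbolic. In this direction, Astorg and Bianchi \cite{AB} proved that hyperbolicity propagates through a stable family of polynomial skew products, once it is known for one member. Our main result derives hyperbolicity from stability alone. It concerns the following maps.

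\begin{defn}
Let $k=p+q$ with $p,q\ge1$. A map $F\in\Hd(\Pj^k)$ is a \emph{skew product} if, in some homogeneous coordinates $(x,y)\in\C^{p+1}\times\C^q$,
\[F[x:y]=[P(x):Q(x,y)].\]
The endomorphism $f$ of $\Pj^p$ induced by $P$ is its \emph{base}.
\end{defn}

Polynomial skew products of $\C^2$ are of this form. So is the \emph{cone} over an arbitrary $f\in\Hd(\Pj^p)$. By this we mean a homogeneous lift $P:\C^{p+1}\to\C^{p+1}$ of $f$, seen as the endomorphism $[P(x):y^d]$ of $\Pj^{p+1}$.

\begin{thm}\label{Main}
If a skew product $F\in\Hd(\Pj^k)$ is stable, then its base is hyperbolic.
\end{thm}

Nothing is assumed on the critical orbits or on the dynamics in the fibres. For two classes of maps this settles the question. A \emph{product map} is a map $(F_1(z),F_2(w))$ of $\C^{k_1}\times\C^{k_2}$, where each $F_i$ is a polynomial map which extends to an element of $\Hd(\Pj^{k_i})$.

\begin{thm}\label{ThmEq}
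Let $F\in\Hd(\Pj^k)$ be a cone or a product map. The following assertions are equivalent:
\begin{enumerate}
\item[(A)] $F$ is stable;
\item[(B)] over a neighbourhood of $F$ in $\Hd(\Pj^k)$, the whole Julia set moves by a continuous holomorphic motion which conjugates the dynamics;
\item[(C)] $F$ is hyperbolic.
\end{enumerate}
\end{thm}

Every endomorphism has a cone, and only $p+1$ parameters are needed to test it. This gives a criterion for hyperbolicity which is valid for all maps.

\begin{thm}\label{ThmCrit}
Let $p\ge1$, let $f\in\Hd(\Pj^p)$ and let $P$ be a homogeneous lift of $f$. Then $f$ is hyperbolic if and only if the function $c\mapsto L(P+c)$ is constant near $0\in\C^{p+1}$.
\end{thm}

In particular, Fatou's conjecture holds in degree $d$ if and only if the cone over every stable rational map of degree $d$ is stable. Dujardin \cite{Du} and Taflin \cite{Ta} showed that bifurcations of one factor create open sets of bifurcations near product maps of $\C^2$. Our conclusion is weaker than theirs, but we do not need the factor to bifurcate: it is enough that it is not hyperbolic.

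We do not prove that every stable map is hyperbolic. The method needs a fibration, and it gives no expansion along the fibres of a general skew product. It does not prove Fatou's conjecture either.

Our last result is about the other two items of the classical list. Bianchi and Taflin \cite{BT} found a one-parameter family of Desboves maps which bifurcates everywhere although its Julia sets vary continuously. These maps all preserve a pencil of lines. The same phenomenon occurs on open subsets of the full parameter space.

\begin{thm}\label{ThmCont}
Let $k\ge2$ and let $d$ be large enough. There is a non-empty open set $\Omega\subset\Hd(\Pj^k)$ such that:
\begin{itemize}
\item[1)] the map $g\mapsto J_g$ is continuous on $\Omega$ for the Hausdorff distance;
\item[2)] every $g\in\Omega$ has exactly $k$ attracting cycles;
\item[3)] no $g\in\Omega$ is stable.
\end{itemize}
\end{thm}

Let us describe the proofs. The velocity of a holomorphic motion is a bounded solution of a linear equation. As in Ma\~n\'e's work on infinitesimal stability \cite{Ma}, we pair this equation with an invariant sequence of covectors and obtain a bounded sum. With finitely many parameters, the terms of such a sum might cancel. The new point is that, for well chosen perturbations which destroy the fibration, these terms are \emph{orthogonal} functions on the fibres. This rules out cancellation and forces uniform expansion in the base. Theorem \ref{ThmCont} uses the same linear equation together with a blender. Blenders are due to Bonatti and D\'iaz \cite{BoD}, and were used to produce bifurcations on $\Pj^k$ in \cite{Du,Ta}.

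\section{From stability to hyperbolicity}

Tangent vectors and covectors are measured with the Fubini-Study metric. We use the following standard facts about $f\in\Hd(\Pj^k)$, for which we refer to \cite{DS}. The measure $\mu_f$ satisfies $f^*\mu_f=d^k\mu_f$, gives no mass to proper algebraic subsets, and depends continuously on $f$. In particular $J_f$ is totally invariant. Moreover, there is a proper algebraic subset $\mathcal E$ such that
\begin{equation}\label{equi}
d^{-kn}(f^n)^*\nu\to\mu_f\quad\text{for every probability measure $\nu$ with }\nu(\mathcal E)=0.
\end{equation}

\subsection{The linearized equation}

Stability will enter only through the next lemma.

\begin{lem}\label{LemBdd}
Let $(F_\la)_{\la\in\D}$ be a holomorphic family which is stable at $0$. Set $F:=F_0$ and $X(z):=\partial_\la F_\la(z)|_{\la=0}\in T_{F(z)}\Pj^k$. There is $C>0$ such that, along every orbit $z_n=F^n(z_0)$ in $J_F$, one can find vectors $v_n\in T_{z_n}\Pj^k$ with
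\begin{equation}\label{lin}
v_{n+1}=DF_{z_n}(v_n)+X(z_n),\qquad \|v_n\|\le C\qquad(n\ge0).
\end{equation}
\end{lem}

\begin{proof}
The holomorphic maps $\rho$ which follow the repelling $J$-cycles near $0$ form a normal family (see the proof of \cite[Theorem 1.4]{BB}, or \cite[Proposition 2.2]{BBD}). Hence $\|\rho'(0)\|\le C$ for all of them. If $z_0=\rho(0)$, the maps $\rho_n(\la):=F_\la^n(\rho(\la))$ also follow repelling $J$-cycles, and $v_n:=\rho_n'(0)$ satisfies \eqref{lin}. Such points $z_0$ are dense in $J_F$, and the general case follows by a diagonal extraction.
\end{proof}

\subsection{Measures on the fibres}

From now on $F=[P:Q]$ is a skew product with base $f$. Since $F$ is holomorphic, $Q(0,y)\neq0$ for $y\ne0$. We also have $P(x)\ne0$ for $x\neq0$: otherwise the $q$ equations $Q(tx,y)=0$ would have a solution $[t:y]\in\Pj^q$, at which $F$ would not be defined.

Let $E:=\{x=0\}$, and let $\pi:\Pj^k\setminus E\to\Pj^p$ be the projection $[x:y]\mapsto[x]$. Thus $\pi\circ F=f\circ\pi$. For small $\epsilon>0$, the set $\{\|x\|<\epsilon\|y\|\}$ is mapped into itself. Applying \eqref{equi} to a point outside this set gives
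\begin{equation}\label{away}
J_F\cap E=\emptyset.
\end{equation}

Each map $Q_x:=Q(x,\cdot):\C^q\to\C^q$ is proper of degree $d^q$. Let $G:=\lim_n d^{-n}\log\|(P,Q)^n\|$ be the Green function. It is continuous and plurisubharmonic outside the origin, and $G-\log\|\cdot\|$ is bounded. For $x\ne0$, we define a probability measure on $\C^q$ by
\[\mu_x:=\big(dd^c_y\,G(x,\cdot)\big)^q.\]
By Bedford-Taylor theory \cite{BeT}, $\mu_x$ depends continuously on $x$ and does not charge proper algebraic subsets. The identity $G\circ(P,Q)=d\cdot G$ gives
\begin{equation}\label{pull}
Q_x^*\,\mu_{P(x)}=d^q\mu_x,\qquad (Q_x)_*\,\mu_x=\mu_{P(x)}.
\end{equation}
Finally, $\mu_{tx}$ is the image of $\mu_x$ by $y\mapsto ty$. So the image of $\mu_x$ by $y\mapsto[x:y]$ depends only on $a=[x]$, and we denote it by $\nu_a$.

The following lemma goes back to Jonsson \cite{J2} for polynomial skew products; see also Dupont-Taflin \cite{DT}. We include its short proof.

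\begin{lem}\label{LemFib}
We have $\mu_F=\int\nu_a\,d\mu_f(a)$. Moreover $\supp\nu_a\subset J_F$ for every $a\in J_f$.
\end{lem}

\begin{proof}
Let $\nu$ be the integral. By \eqref{pull} and $f^*\mu_f=d^p\mu_f$, we have $F^*\nu=d^k\nu$. A hypersurface contains the fibre $\pi^{-1}(a)$ only for $a$ in a proper algebraic subset of $\Pj^p$, so $\nu$ charges no hypersurface. Hence $\nu=\mu_F$ by \eqref{equi}.

Let $a\in J_f$, and let $U$ be an open set with $\nu_a(U)>0$. By continuity, $\nu_b(U)>0$ for all $b$ near $a$. Therefore $\mu_F(U)>0$.
\end{proof}

The orthogonality will come from the linear form constructed in the next lemma.

\begin{lem}\label{LemEta}
There are a linear form $\eta(x,y)$ and a constant $\sigma>0$ such that, for every $x\ne0$ with $[x]\in J_f$:
\begin{itemize}
\item[1)] $\int\eta(x,y)\,\psi(Q_x(y))\,d\mu_x(y)=0$ for every continuous function $\psi$ on $\C^q$;
\item[2)] $\int|\eta(x,y)|^2\,d\mu_x(y)\ge\sigma\|x\|^2$.
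\end{itemize}
\end{lem}

\begin{proof}
Let $y^{(1)}$ be the first coordinate of $y$. Counting preimages with multiplicity, set
\[\tau(x,w):=d^{-q}\sum_{Q_x(y)=w}y^{(1)}.\]
The map $(x,y)\mapsto(x,Q(x,y))$ is proper, so $\tau$ is an entire function on $\C^{p+1}\times\C^q$. It satisfies $\tau(tx,t^dw)=t\,\tau(x,w)$. As $d\ge2$, its Taylor series reduces to a linear form $\tau(x)$ which does not involve $w$. We put
\[\eta(x,y):=y^{(1)}-\tau(x).\]
The sum of $\eta(x,\cdot)$ over each fibre of $Q_x$ is zero. With the first identity in \eqref{pull}, this gives 1).

By homogeneity, it suffices to prove 2) on the compact set $\{\|x\|=1,\ [x]\in J_f\}$. There the measures $\mu_x$ have uniformly bounded supports, by Lemma \ref{LemFib} and \eqref{away}. The integral is thus a continuous function of $x$. It is positive because $\mu_x$ does not charge the affine hyperplane $\{\eta(x,\cdot)=0\}$.
\end{proof}

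\subsection{A square estimate along repelling cycles}

Let $a_0\in J_f$ be a repelling periodic point and $a_n:=f^n(a_0)$. To a covector $\ell_0$ at $a_0$ we associate the covectors
\[\ell_n:=\ell_0\circ(Df^n_{a_0})^{-1}\in T^*_{a_n}\Pj^p.\]
They satisfy $\ell_{n+1}\circ Df_{a_n}=\ell_n$ and $\|\ell_n\|\to0$. We call $(\ell_n)_{n\ge0}$ a \emph{repelling sequence}. The crucial estimate is the following one.

\begin{prop}\label{PropSq}
Assume that $F$ is stable. Then there is $K>0$ such that every repelling sequence satisfies
\begin{equation}\label{square}
\sum_{n\ge1}\|\ell_n\|^2\le K\|\ell_0\|^2.
\end{equation}
If $F$ is a cone, it suffices to assume that the family $(P+c)_{c\in\C^{p+1}}$ is stable at $0$.
\end{prop}

\begin{proof}
Let $e_0,\dots,e_p$ be the canonical basis of $\C^{p+1}$ and let $\varpi:\C^{p+1}\setminus\{0\}\to\Pj^p$ be the canonical projection. For a homogeneous polynomial $\varphi(x,y)$ of degree $d$ and $0\le j\le p$, consider the family
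\begin{equation}\label{fam}
F_\la[x:y]:=[P(x)+\la\,\varphi(x,y)\,e_j:Q(x,y)].
\end{equation}
It is stable at $0$ when $F$ is stable.

Fix a repelling sequence and a lift $x_0$ of $a_0$. Let $y_0\in\supp\mu_{x_0}$, and set
\[x_{n+1}:=P(x_n),\qquad y_{n+1}:=Q_{x_n}(y_n),\qquad z_n:=[x_n:y_n].\]
By Lemma \ref{LemFib}, $(z_n)$ is an orbit in $J_F$. Let $(v_n)$ be given by Lemma \ref{LemBdd}, and put $u_n:=D\pi_{z_n}(v_n)\in T_{a_n}\Pj^p$. By \eqref{away} we have $\|u_n\|\le C'$, where $C'$ depends only on the family \eqref{fam}. Projecting \eqref{lin} to the base, we get
\[u_{n+1}=Df_{a_n}(u_n)+\varphi(x_n,y_n)\,D\varpi_{x_{n+1}}(e_j).\]
We apply $\ell_{n+1}$ to this identity:
\[\ell_{n+1}(u_{n+1})-\ell_n(u_n)=b_{n,j}\,\varphi(x_n,y_n),\qquad b_{n,j}:=\ell_{n+1}\big(D\varpi_{x_{n+1}}(e_j)\big).\]
Summing over $n$ yields
\begin{equation}\label{tele}
\Big|\sum_{n=0}^{N-1}b_{n,j}\,\varphi(x_n,y_n)\Big|\le C'\big(\|\ell_0\|+\|\ell_N\|\big)\quad\text{for every }y_0\in\supp\mu_{x_0}.
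\end{equation}
The vectors $v_n$ no longer appear, and the coefficients $b_{n,j}$ do not depend on $y_0$. They satisfy
\begin{equation}\label{norm}
\sum_{j=0}^p|b_{n,j}|^2=\frac{\|\ell_{n+1}\|^2}{\|P(x_n)\|^2}.
\end{equation}

We now choose $\varphi_i(x,y):=(x^{(i)})^{d-1}\eta(x,y)$ for $0\le i\le p$, where $x^{(i)}$ denotes the $i$-th coordinate of $x$. We regard $\varphi_i(x_n,y_n)$ as a function of $y_0$ in $L^2(\mu_{x_0})$. By \eqref{pull}, $y_n$ is distributed according to $\mu_{x_n}$. If $m>n$, then $\varphi_i(x_m,y_m)$ is a continuous function of $Q_{x_n}(y_n)$. So the first assertion of Lemma \ref{LemEta} shows that, for fixed $i$, the functions $\varphi_i(x_n,y_n)$ are pairwise orthogonal. By the second assertion,
\begin{equation}\label{low}
\sum_{i=0}^p\|\varphi_i(x_n,y_n)\|_{L^2}^2\ge\sigma\|x_n\|^2\sum_{i=0}^p|x_n^{(i)}|^{2d-2}\ge\sigma'\|P(x_n)\|^2,
\end{equation}
with $\sigma'>0$ depending only on $F$.

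Square \eqref{tele}, integrate against $\mu_{x_0}$, and sum over the $(p+1)^2$ pairs $(i,j)$. By orthogonality, \eqref{norm} and \eqref{low}, we obtain
\[\sigma'\sum_{n=1}^{N}\|\ell_n\|^2\le(p+1)^2\,C'^2\big(\|\ell_0\|+\|\ell_N\|\big)^2,\]
where $C'$ is now the largest of the constants attached to these families. Letting $N\to\infty$ proves \eqref{square}.

Suppose finally that $F=[P(x):y^d]$ is a cone. We take the single polynomial $\varphi:=y^d$. In the chart $y=1$, the family \eqref{fam} is then $P+\la e_j$. If $G_P$ is the Green function of $P$, we have $G(x,y)=\max(G_P(x),\log|y|)$. So $\mu_x$ is the uniform measure on the circle $|y|=e^{G_P(x)}$. The functions $\varphi(x_n,y_n)=y_0^{d^{n+1}}$ are again pairwise orthogonal. Their modulus is $e^{G_P(x_{n+1})}$, which is uniformly comparable to $\|P(x_n)\|$. The same computation gives \eqref{square}.
\end{proof}

\begin{lem}\label{LemExp}
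If \eqref{square} holds for all repelling sequences, then $f$ is hyperbolic.
\end{lem}

\begin{proof}
Set $s_n:=\sum_{m\ge n}\|\ell_m\|^2$. A shifted repelling sequence is still a repelling sequence, so $s_{n+1}\le K\|\ell_n\|^2=K(s_n-s_{n+1})$. With $\theta:=K/(K+1)<1$, this gives
\[\|\ell_n\|^2\le s_n\le\theta^ns_0\le(K+1)\,\theta^n\|\ell_0\|^2.\]
As $\ell_0$ is arbitrary, the smallest singular value of $Df^n_{a_0}$ is at least $(K+1)^{-1/2}\theta^{-n/2}$. For fixed $n$, this singular value is a continuous function of $a_0$. The bound therefore extends from the repelling $J$-cycles to their closure $J_f$.
\end{proof}

\subsection{Proofs of Theorems \ref{Main}, \ref{ThmEq} and \ref{ThmCrit}}

Theorem \ref{Main} follows from Proposition \ref{PropSq} and Lemma \ref{LemExp}.

\begin{proof}[Proof of Theorem \ref{ThmEq}]
(A)$\Rightarrow$(C). A product map $(F_1,F_2)$ is a skew product with base $F_1$, and also one with base $F_2$. Both factors are hyperbolic by Theorem \ref{Main}. Since $\mu_F=\mu_{F_1}\otimes\mu_{F_2}$ by \eqref{equi}, we have $J_F=J_{F_1}\times J_{F_2}$, and $F$ is hyperbolic.

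Let now $F$ be the cone $P$ over $f$. By Theorem \ref{Main}, $f$ is hyperbolic. By Lemma \ref{LemFib}, $J_F$ is contained in $\{x\in\C^{p+1}: G_P(x)=0,\ [x]\in J_f\}$, which is a compact subset of $\C^{p+1}\setminus\{0\}$. Euler's relation $DP^n_x(x)=d^nP^n(x)$ shows that the radial line bundle is invariant and uniformly expanded over this set. On the quotient bundle $DP$ acts as $Df$. The matrices $(DP_x)^{-1}$ are thus bounded and block triangular, and the products of their diagonal blocks along orbits decay exponentially. Hence $(DP^n_x)^{-1}$ decays exponentially as well.

(C)$\Rightarrow$(B). This is standard. Since $J_F$ is expanding and totally invariant, it has arbitrarily small neighbourhoods $U$ with $F^{-1}(U)\Subset U$. For $g$ near $F$, the set $\bigcap_ng^{-n}(U)$ is the image of $J_F$ by a holomorphic motion which conjugates the dynamics \cite{J1}. The conjugacy sends $\mu_F$ to a measure of entropy $k\log d$, which must be $\mu_g$ \cite{DS}. So this set is $J_g$.

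(B)$\Rightarrow$(A). The conjugacies send $\mu_F$ to $\mu_g$ for the same reason. Lifting $\mu_F$ to the graphs of the motion therefore gives an equilibrium web, that is, a compactly supported invariant probability measure on holomorphic graphs which projects onto each $\mu_g$. The existence of such a web implies stability \cite[Theorem 1.1]{BJX}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCrit}]
If $L(P+c)$ is constant near $0$, the family $(P+c)_c$ is stable at $0$ by \cite[Theorem 1.2]{BJX}. Then $f$ is hyperbolic, by the last assertion of Proposition \ref{PropSq} and Lemma \ref{LemExp}.

Conversely, assume that $f$ is hyperbolic. We have just seen that its cone is hyperbolic, hence stable. So $L(P+c)$ is pluriharmonic near $0$. Each map $P+c$ induces $f$ on the hyperplane at infinity. The formula of Bedford and Jonsson \cite{BJ} expresses $L(P+c)$ as $\log d+L(f)$ plus a non-negative term. On the other hand, $L(P)=\log d+L(f)$ by the triangular form of $DP$. Our pluriharmonic function has a minimum at $0$, so it is constant near $0$.
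\end{proof}

\section{Continuous Julia sets in the bifurcation locus}

This section is devoted to Theorem \ref{ThmCont}. The Julia set always depends lower semicontinuously on the map, whereas the set of orbits which stay in a closed polydisc depends upper semicontinuously on it. We construct an open set of non-stable maps for which these two sets coincide.

\subsection{The maps}

We use coordinates $(z,w)\in\C^{k-1}\times\C$, and $\D_r$ denotes the disc of radius $r$ centered at $0$. Set
\[S(w):=20w+(4w/3)^d,\qquad \mathcal C:=\{c\in\tfrac14\Z[i]:|c|\le21\}.\]
The critical points of $S$ are simple. As $d\to\infty$, their moduli tend to $3/4$ and those of the critical values tend to $15$. We fix $d\ge\#\mathcal C$ so large that:
\begin{itemize}
\item the critical values of $S$ have modulus between $14.9$ and $15.1$;
\item $|S(w)|>30|w|$ when $|w|\ge0.9$;
\item $|S(w)|<6$ and $|S'(w)-20|<1/2$ when $|w|\le1/4$.
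\end{itemize}
We shall also use that
\begin{equation}\label{cover}
\text{for every }|u|\le20\text{ there is }c\in\mathcal C\text{ with }|u+c|<1/5.
\end{equation}

Let $h(t):=A(t^d-2^{-d})$, where $A>0$ will be large. Let $R$ be a polynomial of degree less than $d$ which maps the set of roots of $h$ onto $\mathcal C$. It does not depend on $A$. The map
\[F(z,w):=\big(h(z_1),\dots,h(z_{k-1}),\,S(w)+R(z_1)\big)\]
extends to an element of $\Hd(\Pj^k)$.

We call \emph{boxes} the connected components of $h^{-1}(\D_2)^{k-1}$. For large $A$, each box $B$ is sent biholomorphically onto $\D_2^{k-1}$ by $(h,\dots,h)$, and the inverse map has derivative $O(1/A)$. On $B$ we have $|R(z_1)-c_B|<1/100$ for some $c_B\in\mathcal C$, and every element of $\mathcal C$ occurs in this way. We say that $B$ is \emph{regular} if $\big||c_B|-15\big|>2.5$.

Fix $\epsilon>0$. A \emph{horizontal graph} is a graph $w=\phi(z)$ which meets $\{|w|\le0.9\}$, where $\phi$ is holomorphic near $\overline\D{}^{k-1}$ and $\|D\phi\|\le\epsilon$. We take $\epsilon$ so small that, on such a graph, $|w|<1$ and $S(w)$ oscillates by less than $1/100$.

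We then choose $A$ large, and finally a small neighbourhood $\Omega$ of $F$, so that the following three properties hold for all $g\in\Omega$.

\begin{itemize}
\item[(P1)] The set $g^{-1}(\overline\D{}_{3/2}^{\,k})$ is contained in the union of the sets $B\times\D_{0.9}$, and this union is relatively compact in $\D^k$.
\item[(P2)] If $B$ is regular, $g^{-1}(\D_{3/2}^k)\cap(B\times\C)$ is the union of the images of $d$ inverse branches of $g$ defined on $\D^k_{3/2}$.
\item[(P3)] Let $\Gamma$ be a horizontal graph and $B$ a box. The part of $g(\Gamma\cap(B\times\C))$ lying over $\overline\D{}^{k-1}$ is a graph $g_B(\Gamma)$ of slope at most $\epsilon$. For any $(z,w)\in\Gamma$, its last coordinate stays within $1/20$ of $S(w)+c_B$. The map $g$ has an inverse $g_B(\Gamma)\to\Gamma$ whose image is the set of points of $\Gamma\cap(B\times\C)$ sent over $\overline\D{}^{k-1}$, and this inverse is $\frac12$-Lipschitz.
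\end{itemize}

Let us justify these properties. For $F$, (P1) follows from the lower bound on $|S|$, and it is an open condition.

Over a regular box, the critical values of $S+R(z_1)$ have modulus larger than $2$. So $F$ has $d$ inverse branches from $\D_2^k$ to $B\times\C$, and they persist on $\D_{3/2}^k$. This is (P2).

For (P3), write $g=(g',g'')$. On $B$, the map $z\mapsto g'(z,\phi(z))$ is close to $(h,\dots,h)$, uniformly in $\phi$. It therefore has a unique inverse branch $\beta$ near $\overline\D{}^{k-1}$, and $D\beta=O(1/A)$. The new graph is that of $g''(\beta,\phi\circ\beta)$, whose slope is $O(1/A)$. Note that only the restriction of $\phi$ to $B$ is used.

\subsection{The Julia set is the maximal invariant set}

For $g\in\Omega$, let $K_g:=\bigcap_{n\ge0}g^{-n}(\overline\D{}^k)$. By (P1) and \eqref{equi}, we have $J_g\subset K_g$. Each point of $K_g$ lies over a box.

\begin{lem}\label{LemReg}
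If the orbit of $\zeta\in K_g$ eventually lies over regular boxes only, then $\zeta\in J_g$.
\end{lem}

\begin{proof}
Since $J_g$ is totally invariant, we may assume that the whole orbit lies over regular boxes. The inverse branches given by (P2) send $\D_{3/2}^k$ into $\D^k$, so they uniformly contract the Kobayashi metric of $\D^k_{3/2}$. Composing them along the orbit, we get inverse branches of $g^n$ whose images contain $\zeta$ and have diameters tending to $0$. Each of these images meets $J_g$.
\end{proof}

The next lemma is the blender property.

\begin{lem}\label{LemBl}
Every horizontal graph $\Gamma\subset\{|w|\le1/4\}$ contains a point of $J_g$ whose orbit stays in $\{|w|\le1/4\}$. Every horizontal graph containing a point where $|S(w)|\le20$ meets $J_g$.
\end{lem}

\begin{proof}
If a horizontal graph $\Gamma$ contains a point where $|S(w)|\le20$, then \eqref{cover} and (P3) provide a box $B$ such that $g_B(\Gamma)\subset\{|w|\le1/4\}$. So the second assertion follows from the first.

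If $\Gamma\subset\{|w|\le1/4\}$, we have $|S(w)|<6$. The box just found then satisfies $|c_B|<7$, and it is regular. We repeat this choice indefinitely and pull the resulting graphs back to $\Gamma$. This gives a decreasing sequence of non-empty compact sets. The orbit of a point in their intersection stays in $\{|w|\le1/4\}$ and lies over regular boxes, so Lemma \ref{LemReg} applies.
\end{proof}

\begin{prop}\label{PropJK}
We have $J_g=K_g$ for every $g\in\Omega$.
\end{prop}

\begin{proof}
Let $\zeta\in K_g$, and let $B_n$ be the box over which $g^n(\zeta)$ lies. By Lemma \ref{LemReg}, we may assume that infinitely many $B_n$ are not regular. Let $\Gamma_0$ be the constant graph through $\zeta$ and $\Gamma_{n+1}:=g_{B_n}(\Gamma_n)$. Each $\Gamma_n$ is a horizontal graph through $g^n(\zeta)$.

When $B_n$ is not regular, we have $|c_{B_n}|\le17.5$. As $g^{n+1}(\zeta)\in\overline\D{}^k$, we get $|S(w)|\le20$ at the point $g^n(\zeta)$. By Lemma \ref{LemBl}, $\Gamma_n$ meets $J_g$. Pulling back by (P3), we find a point of $J_g$ at distance $O(2^{-n})$ from $\zeta$. Hence $\zeta\in J_g$.
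\end{proof}

\subsection{Proof of Theorem \ref{ThmCont}}

\begin{proof}[Proof of 1)]
The map $g\mapsto J_g$ is lower semicontinuous because $g\mapsto\mu_g$ is continuous. The set $\{(g,\zeta):\zeta\in K_g\}$ is closed, so $g\mapsto K_g$ is upper semicontinuous. Proposition \ref{PropJK} gives the continuity.
\end{proof}

\begin{proof}[Proof of 2)]
On the hyperplane at infinity $\Pi\simeq\Pj^{k-1}$, the map $F$ is given in suitable coordinates by $[t_1^d:\dots:t_k^d]$. Its $k$ vertices are attracting fixed points of $F$, and they persist. We claim that there is no other attracting cycle when $\Omega$ is small enough.

Suppose that maps $g_m\to F$ have other attracting cycles. These cycles are not in $J_{g_m}=K_{g_m}$, so they avoid $\D^k$ by (P1). The complement of $\D^k$ is uniformly attracted to $\Pi$ under $F$. Indeed, if some $z_j$ leaves $\D$ it escapes to infinity under $h$, and otherwise $|R(z_1)|\le22$ along the orbit, so that $|w|\ge1$ is at least doubled at each step.

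A subsequence of the cycles therefore converges to a chain transitive compact invariant subset of $\Pi$. The functions $|t_i|/\max_j|t_j|$ are raised to the power $d$ by $F$, so each of them is identically $0$ or $1$ on this set. The set is thus contained in a torus
\[T_I:=\{|t_i|=1\text{ for }i\in I,\ t_i=0\text{ for }i\notin I\}.\]
If $I$ has one element, the cycles lie in the basin of the fixed point near that vertex for large $m$, which is impossible. Otherwise, over $T_I$, the differential $DF$ expands the tangent bundle of the projective subspace spanned by $T_I$, and acts nilpotently on its normal bundle. There is then an invariant expanded cone field near $T_I$, and it persists for $g_m$. So the cycles cannot be attracting.
\end{proof}

\begin{proof}[Proof of 3)]
Let $w_*$ be a critical point of $S$. By \eqref{cover}, there is a box $B$ with $|S(w_*)+c_B|<1/5$. The Jacobian of $F$ vanishes to order one along $\overline B\times\{w_*\}$. After shrinking $\Omega$, the critical set of each $g\in\Omega$ contains a graph over $B$ close to this one. As in (P3), the image of this graph contains a horizontal graph lying in $\{|w|\le1/4\}$. By Lemma \ref{LemBl}, $g$ has a critical point $\zeta_0\in J_g$ such that $\zeta_n:=g^n(\zeta_0)$ lies in $\{|w|\le1/4\}$ for all $n\ge1$.

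Assume that $g$ is stable. We apply Lemma \ref{LemBdd} to the family obtained by composing $g$ with the translations $(z,w)\mapsto(z,w+\la)$. This gives a bounded sequence of vectors such that
\[v_{n+1}=Dg_{\zeta_n}(v_n)+\partial_w.\]
Let $H_n$ be the image of the hyperplane $\{dw=0\}$ by $Dg^n_{\zeta_0}$. By (P3), it is a hyperplane of slope at most $\epsilon$. So $H_n=\ker\ell_n$, where $\ell_n=dw-\alpha_n\cdot dz$ and $\|\alpha_n\|\le\epsilon$. We have
\[\ell_{n+1}\circ Dg_{\zeta_n}=m_n\ell_n,\qquad m_n:=\ell_{n+1}\big(Dg_{\zeta_n}(\partial_w)\big).\]
Since $\zeta_0$ is critical, the image of $Dg_{\zeta_0}$ is $H_1$, and $m_0=0$. For $n\ge1$, the vector $Dg_{\zeta_n}(\partial_w)$ is close to $S'(w)\partial_w$ with $|w|\le1/4$. Hence $|m_n|\ge19$ if $\Omega$ is small enough.

The bounded sequence $t_n:=\ell_n(v_n)$ satisfies $t_{n+1}=m_nt_n+1$. Thus $t_1=1$ and $|t_{n+1}|\ge19|t_n|-1$ for $n\ge1$. This forces $|t_n|\to\infty$, a contradiction.
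\end{proof}

\end{document}
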